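# Infinite towers of normalizable fermion modes in a holographic superconductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged fermion in the zero-temperature superconducting domain wall of M-theory. Above a sharp threshold in the charge, it has infinitely many bands of normal modes, which approach the infrared light cone in geometric progression. We determine the threshold, the range of momenta and the ratio of the progression exactly. The spin-1/2 fields in the **20** of maximal gauged supergravity lie above the threshold, although a numerical search found no normal modes for them. We also prove that, for minimal coupling, normal modes persist to arbitrarily small charge if and only if $mL_{\rm IR}\le 1/2$.

## 1 Introduction

At zero temperature, a holographic superconductor [1] can be a domain wall between two anti-de Sitter spaces. An example with an M-theory lift was constructed in [2, 3]. Its infrared region has its own light cone, and a fermion whose momentum lies outside that cone cannot fall into the interior. Stable fermionic excitations are therefore possible.

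Gubser, Rocha and Talavera [4] found such normal modes numerically. A semi-classical argument led them to expect finitely many bands, confined to a compact "preferred wedge" of the $\omega$-$k$ plane. They also asked how the fermions of maximal gauged supergravity behave in this background. Bands have since been computed with Majorana couplings [5], in non-abelian backgrounds [6], and in other walls of supergravity [7]. DeWolfe, Gubser, Henriksson and Rosen [8] returned to the M-theory wall and derived the Dirac equation of the spin-1/2 fields that do not mix with the gravitini. They reported that these fields have no normal modes. The spectra in all these works were obtained numerically.

In this paper we show analytically that the spectrum is typically infinite. For constant mass $m\geq0$ and charge $q$, the M-theory wall supports infinitely many bands at a fixed momentum, for some range of momenta, exactly when

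$$|q|L_{\rm IR}>\left|mL_{\rm IR}-\tfrac12\right| . \tag{1}$$

We prove this with running couplings and a Pauli term included, so that the result covers the fields of [8]. They too have infinitely many bands. This corrects both the expectation of [4] and the null result of [8].

The mechanism is an attractive inverse-square potential. Its geometric spectrum is classical [9], and it is known for Dirac fermions bound to dipoles [10]. In holography, related log-periodic behavior occurs in $AdS_2$ throats [11] and below the stability bound in Schrödinger spacetimes [12]. The oscillation theory that we use is also standard [13]. The new point is that the wall itself generates such a potential along its infrared light cone, with a strength fixed by the field equations.

Section 2 collects the properties of the background that we need, and section 3 gives a heuristic scaling argument. Section 4 contains the main theorem. Section 5 treats small charge and large momentum. We apply the results in section 6 and discuss them in section 7.

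## 2 The bosonic background

The wall of [3] solves the equations of

$$\mathcal L=R-\tfrac14F_{\mu\nu}^2-\tfrac12\Big[(\partial\eta)^2+\sinh^2\!\eta\,\big(\partial_\mu\vartheta-A_\mu/L_{\rm UV}\big)^2\Big]+\frac{\cosh^2(\eta/2)\,(7-\cosh\eta)}{L_{\rm UV}^2},$$

with

$$ds^2=e^{2A}(-h\,dt^2+d\vec x^2)+\frac{dr^2}{h},\qquad A_\mu dx^\mu=\Phi\,dt .$$

In the infrared, $\cosh\eta\to3$ and the radius of curvature is $L\equiv L_{\rm IR}=\sqrt3L_{\rm UV}/2$. We need only two of the field equations:

$$(e^A\Phi_r)_r=\frac{e^Am_A^2}{h}\,\Phi,\qquad (e^{3A}h_r)_r=(e^A\Phi\Phi_r)_r . \tag{2}$$

Here the subscript denotes $d/dr$, and $m_A^2=\sinh^2\eta/L_{\rm UV}^2$.

We allow any smooth wall that obeys (2) with some $m_A^2(r)\ge0$ and $\Phi\not\equiv0$, and has the following asymptotics. As $r\to+\infty$ it approaches $AdS_4$ exponentially in $r$, with finite limits $\Phi_{\rm UV}$ and $h_{\rm UV}$. As $r\to-\infty$, the quantities $A-r/L$, $h-1$, $\Phi$ and $m_A^2-m_A^2(-\infty)$ vanish exponentially. These are the boundary conditions with which the solution of [3] was constructed. We use no numerical information about its interior.

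The first equation of (2) gives $\Phi\propto e^{\delta r/L}$ in the infrared, where $\delta(\delta+1)=m_A^2(-\infty)L^2$. The dual current has infrared dimension $\delta+2$. The second equation integrates to

$$h_r=e^{-2A}\Phi\Phi_r ,$$

since a nonzero integration constant would make $h$ diverge. For $h$ to have a limit we need $\delta>1$. We choose $\Phi>0$ in the infrared. Then $\Phi$ and $h$ increase with $r$, so $\Phi>0$ and $v\equiv\sqrt h>1$ everywhere.

Introduce the coordinate $z=\int_r^\infty e^{-A}dr/v$, which runs from $0$ at the boundary to $\infty$ in the infrared. For some length $\ell>0$, as $z\to\infty$,

$$e^A\simeq\frac Lz,\quad \Phi\simeq\frac Lz\Big(\frac\ell z\Big)^{\delta-1},\quad \Phi_r\simeq\frac{\delta}{L}\Phi,\quad h-1\simeq\frac{\delta}{2(\delta-1)}\Big(\frac\ell z\Big)^{2\delta-2}. \tag{3}$$

The symbol $\simeq$ means equality up to a factor $1+O(z^{-\epsilon})$. We take $0<\epsilon\le1$ and lower it when convenient.

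In the M-theory wall $m_A^2L^2\to6$, so $\delta=2$ exactly, and

$$\Phi\simeq\frac{L\ell}{z^2},\qquad v-1\simeq\frac{\ell^2}{2z^2}. \tag{4}$$

In the normalization of [3], $\ell=L$.

## 3 A scaling argument

This section is heuristic, and the proofs do not rely on it. In geometric optics, the radial momentum of the fermion satisfies

$$k_z^2=\frac{(\omega+q\Phi)^2}{v^2}-k^2-m^2e^{2A}.$$

Write $\kappa=\sqrt{k^2-\omega^2}$ and let $\omega$ approach $k$. By (4), at large $z$,

$$k_z^2\approx-\kappa^2+\frac{2qL\,k\ell-(k\ell)^2-(mL)^2}{z^2}.$$

Electric attraction, gravitational repulsion and the mass all enter at order $1/z^2$. When the numerator is positive, the classically allowed region extends to $z\sim1/\kappa$, and $\int k_z\,dz$ grows like $\log(1/\kappa)$. The estimate in [4] took this integral to be dominated by the ultraviolet, which is why it gave finitely many bands.

A symmetry lies behind the coincidence of powers. A dimension-four current is irrelevant in a three-dimensional conformal theory, but its null component is marginal under Schrödinger scaling [14]. Modes near the light cone see a highly boosted wall, whose infrared region is a Schrödinger spacetime [15].

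## 4 Bands of fermion normal modes near the light cone

Consider the Dirac equation

$$\Big[\Gamma^\mu(\nabla_\mu-iqA_\mu)-m+\tfrac{i}{2}\,p\,\Gamma^{\mu\nu}F_{\mu\nu}\Big]\psi=0. \tag{5}$$

The couplings $m,q,p$ are real smooth functions of $r$ that approach limits exponentially at both ends, with $m_{\rm UV}\ge0$. Define

$$\nu=m_{\rm IR}L,\qquad Q=q_{\rm IR}L,\qquad \Pi=2p_{\rm IR}.$$

We use the gamma matrices of [4]. Thus $\Gamma^{\underline r}={\rm diag}(1,-1)$ in $2\times2$ blocks, and $\Gamma^{\underline i}$ has both off-diagonal blocks equal to $(i\sigma_2,\sigma_1,\sigma_3)$ for $i=0,1,2$. Set $\psi=e^{-i\omega t+ikx^1}e^{-3A/2}h^{-1/4}\chi$ and $(\chi_2^-,\chi_1^+)=(f,ig)$. With primes denoting $d/dz$, equation (5) becomes

$$f'=Mf+Bg,\qquad g'=-Mg-Cf, \tag{6}$$

where

$$M=me^A,\quad W=\frac{\omega+q\Phi}{v},\quad B=W+k+p\Phi_r,\quad C=W-k-p\Phi_r .$$

The other pair, $(\chi_1^-,\chi_2^+)=(f,-ig)$, obeys (6) with $k\to-k$. We cover both pairs by letting $k$ take either sign.

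Let $w=\exp\int_1^zM$. The solution with vanishing source is fixed by $f/w\to1$ and $g/w\to0$ as $z\to0$. It is obtained by Volterra iteration, has $g=O(zw)$, and is entire in $(\omega,k)$. We call it the UV solution.

For $|\omega|<|k|$, the coefficient matrix of (6) tends to a constant matrix with eigenvalues $\pm\kappa$. There is then a one-dimensional space of decaying solutions. It depends analytically on $(\omega,k)$, and its direction tends to the decaying eigenvector [13]. We call this the IR solution. A *normal mode* is a point with $|\omega|<|k|$ at which the UV and IR solutions are proportional.

Write $(f,g)=\rho(\cos\theta,-\sin\theta)$. Then

$$\theta'=C\cos^2\theta+B\sin^2\theta-M\sin2\theta, \tag{7}$$

with $\theta_{\rm UV}(0)=0$ and $\theta_{\rm IR}(\infty)=\arctan[\kappa/(\omega+k)]$. Solutions of (7) keep their order, and adding $\pi$ maps solutions to solutions. The identity $(g\,\partial_\omega f-f\,\partial_\omega g)'=\rho^2/v$ gives

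$$\partial_\omega\theta_{\rm UV}=\frac1{\rho^2}\int_0^z\frac{\rho^2}{v}>0,\qquad \partial_\omega\theta_{\rm IR}=-\frac1{\rho^2}\int_z^\infty\frac{\rho^2}{v}<0 .$$

So $\Xi(\omega,k)=\theta_{\rm UV}(1)-\theta_{\rm IR}(1)$ is analytic, with $\partial_\omega\Xi>0$. Normal modes are the solutions of $\Xi=n\pi$ with $n$ an integer. They lie on disjoint analytic curves $\omega_n(k)$, which are the bands. At fixed $k$ they can accumulate only at $\omega=\pm k$.

**Theorem 1.** *Fix $k\ne0$ and $\sigma=\pm1$, and put $\omega_0=\sigma k$. Define*

$$\gamma^2=2(Q-\sigma\Pi)\,\omega_0\ell-(\omega_0\ell)^2-\big(\nu-\tfrac\sigma2\big)^2 . \tag{8}$$

*(i) If $\delta=2$ and $\gamma^2>0$, infinitely many normal modes accumulate at $\omega_0$. Number them consecutively toward $\omega_0$. Then, with $\gamma>0$, $b=2\epsilon/(2+\epsilon)$ and some $\kappa_*(k)>0$,*

$$\sqrt{k^2-\omega_n^2}\equiv\kappa_n=\kappa_*\,e^{-\pi n/\gamma}\big(1+O(\kappa_n^b)\big). \tag{9}$$

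*(ii) If $\delta=2$ and $\gamma^2\le0$, or if $\delta\neq2$, normal modes do not accumulate at $\omega_0$.*

In case (i), successive distances $|\omega_0-\omega_n|$ have the limiting ratio $e^{-2\pi/\gamma}$. The condition $\gamma^2>0$ defines the window

$$\big|\omega_0\ell-(Q-\sigma\Pi)\big|<\sqrt{(Q-\sigma\Pi)^2-(\nu-\sigma/2)^2}, \tag{10}$$

which is nonempty exactly when $|Q-\sigma\Pi|>|\nu-\sigma/2|$. For $p=0$ and $m\ge0$ this gives (1).

*Proof.* The substitutions

$$(f,g;k,m,p)\to(g,-f;-k,-m,-p),\qquad (f,g;\omega,k,q,p)\to(f,-g;-\omega,-k,-q,-p)$$

preserve (6) and (8). The first changes the boundary condition at $z=0$. This is harmless, because we use only that the UV solution at $z=1$ is real, nonzero and analytic in $\omega$, with an angle that increases with $\omega$. We may therefore assume $\sigma=1$ and $k>0$.

*Part (ii).* Set $\omega=k$. By (3), at large $z$,

$$zM=\nu+O(z^{-\epsilon}),\qquad B=2k+O(z^{-\epsilon}),\qquad 2kz^2C\le(\nu-\tfrac12)^2+O(z^{-\epsilon}).$$

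The last inequality holds for a different reason in each case:

- For $\delta=2$, its left side is $(\nu-\frac12)^2+\gamma^2+O(z^{-\epsilon})$.
- For $\delta>2$, its left side decays as a power.
- For $\delta<2$, the negative term $-k(1-1/v)\sim-z^{2-2\delta}$ dominates the $O(z^{-\delta})$ terms of $C$.

The function $t=\tan\theta$ obeys $t'=C+Bt^2-2Mt$. Take

$$\bar t=\frac{\nu-\frac12+u}{2kz},\qquad u=-\frac1{2\log z}.$$

For large $z$,

$$2kz^2\big(\bar t'-C-B\bar t^2+2M\bar t\big)\ge zu'-u^2-O(z^{-\epsilon})=\frac1{4\log^2z}-O(z^{-\epsilon})>0 .$$

Hence $\theta$ eventually cannot cross any of the curves $j\pi+\arctan\bar t$ upward, and $\theta_{\rm UV}(z;k)$ is bounded above. A mode with label $n$ has $\theta_{\rm UV}(\infty;\omega_n)>n\pi$, and also $\theta_{\rm UV}(z;\omega_n)<\theta_{\rm UV}(z;k)$. So $n$ is bounded above. Since $\Xi$ is strictly increasing in $\omega$, this proves (ii).

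*Part (i).* Let $\omega<k$ be close to $k$, so that $\kappa\le1$, and define

$$F=z^{-1/2}f,\qquad G=(\nu-\tfrac12)F+(\omega+k)z^{1/2}g,\qquad Y=(F,G)^T. \tag{11}$$

By (4),

$$B=\omega+k+O(z^{-2}),\qquad C=\omega-k+\frac{(Q-\Pi)\ell-\omega\ell^2/2}{z^2}+O(z^{-2-\epsilon}).$$

For $z\ge1$, equation (6) therefore takes the form

$$zY'=\left[\begin{pmatrix}0&1\\ \kappa^2z^2-\gamma^2&0\end{pmatrix}+E\right]Y, \tag{12}$$

where, uniformly in $\kappa$,

$$E_{11},E_{22}=O(z^{-\epsilon}),\qquad E_{12}=O(z^{-2}),\qquad E_{21}=O(z^{-\epsilon}+\kappa^2).$$

We estimate the IR and UV solutions of (12) in turn, and then match them.

*The IR solution.* Put $x=\kappa z$, $K=K_{i\gamma}(x)$ and $I={\rm Re}\,I_{i\gamma}(x)$. When $E=0$, a fundamental matrix of (12) is

$$Z=\begin{pmatrix}K&I\\ xK_x&xI_x\end{pmatrix},\qquad\det Z=1 .$$

For all $x>0$, its first row is bounded by a constant times $(1+x)^{-1/2}e^{\mp x}$, and its second row by a constant times $(1+x)^{1/2}e^{\mp x}$ [16]. The upper sign applies to the first column. Thus $S=Z^{-1}EZ$ satisfies

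$$|S_{11}|+|S_{22}|+e^{-2x}|S_{12}|+e^{2x}|S_{21}|\le c\,\Big(z^{-\epsilon}+\frac{\kappa^2}{1+\kappa z}\Big). \tag{13}$$

Here and below, $c$ denotes a positive constant that may change from line to line. We used $(1+\kappa z)z^{-2}\le2z^{-\epsilon}$.

Seek $Y=Z\,(\alpha,e^{-2x}\beta)^T$ with

$$\alpha(z)=1-\int_z^\infty\big(S_{11}\alpha+e^{-2\kappa s}S_{12}\beta\big)\frac{ds}s,\qquad \beta(z)=-e^{2\kappa z}\int_z^\infty\big(S_{21}\alpha+e^{-2\kappa s}S_{22}\beta\big)\frac{ds}s .$$

By (13), the kernels have integrals of size $O(z^{-\epsilon}+\kappa^2\log(2/\kappa))$. Volterra iteration converges, and $(\alpha,\beta)-(1,0)$ obeys the same bound. The resulting solution decays, so it is the IR solution.

At small $x$ [16],

$$K=-c_\gamma\sin\!\big(\gamma\log(x/2)-\arg\Gamma(1+i\gamma)\big)+O(x^2),\qquad c_\gamma^2=\frac{\pi}{\gamma\sinh\pi\gamma},$$

and this expansion may be differentiated. So for $1\le z\le1/\kappa$,

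$$Y_{\rm IR}=-c_\gamma(\sin\phi_2,\gamma\cos\phi_2)^T+O\big(z^{-\epsilon}+\kappa^2z^2+\kappa^2\log(2/\kappa)\big), \tag{14}$$

with $\phi_2=\gamma\log(\kappa z/2)-\arg\Gamma(1+i\gamma)$.

*The UV solution.* When $\kappa=0$ and $E=0$, equation (12) is a uniform rotation of $(F,G/\gamma)$ in the variable $\log z$. The remaining terms are $O(z^{-\epsilon}+\kappa^2z^2)$, whose integral against $dz/z$ over $[1,1/\kappa]$ is bounded. The propagator and its inverse are therefore uniformly bounded on this interval.

At $\omega=k$, the UV solution thus approaches a pure rotation of nonzero amplitude $a$, with error $O(z^{-\epsilon})$. Changing the frequency from $k$ to $\omega$ changes the data at $z=1$ by $O(\kappa^2)$, and the coefficient matrix by $O(\kappa^2z^2)$. Variation of constants gives

$$Y_{\rm UV}=a\,(\sin\phi_1,\gamma\cos\phi_1)^T+O(z^{-\epsilon}+\kappa^2z^2),\qquad\phi_1=\gamma\log z+\phi_0, \tag{15}$$

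where $a$ and $\phi_0$ do not depend on $\kappa$.

*Matching.* At $z=\kappa^{-2/(2+\epsilon)}$, the errors in (14) and (15) are $O(\kappa^b)$. Follow the angle between the two solutions in the $(F,G/\gamma)$ plane continuously in $\kappa$. Up to a fixed multiple of $\pi$, it is

$$\Theta=\gamma\log(2/\kappa)+\phi_0+\arg\Gamma(1+i\gamma)+O(\kappa^b).$$

The map (11) is linear, continuous in its parameters, and orientation preserving. With a suitable choice of branch, $\Theta-n\pi$ therefore has the same sign as $\Xi-n\pi$ for every $n$. Now $\Theta\to\infty$ as $\kappa\to0$, and $\Xi$ is strictly monotonic. Each large $n$ thus gives exactly one mode, and $\Theta=n\pi$ yields (9). ∎

If $m\ge0$ everywhere, almost all of these bands avoid $\omega=0$. To see this, set $\omega=0$ in (7):

$$\theta'=\frac{q\Phi}{v}-(k+p\Phi_r)\cos2\theta-M\sin2\theta .$$

Each period of $\theta$ contains an interval of length $\pi/4$ on which $-k\cos2\theta$ and $-M\sin2\theta$ are both nonpositive. Crossing it upward uses at least $\pi/4$ of the finite integral $\int_0^\infty(|q|\Phi/v+|p|\Phi_r)\,dz$. A second interval, on which both terms are nonnegative, limits downward motion in the same way. The label $n$ of a mode with $\omega=0$ is therefore bounded independently of $k$. In a tower with $\omega_0>0$, all sufficiently high bands are completely empty.

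## 5 Small charge and large momentum

In this section $p=0$, and $m\ge0$ and $q>0$ are constants. Both proofs use the following fact:

$$\Xi(0,k)<0\qquad\text{for }k>q\Phi_{\rm UV}. \tag{16}$$

Indeed, $C<0$ for such $k$, so $\theta$ can cross $0$ only downward. It follows that $\theta_{\rm UV}<0$. It also follows that $\theta_{\rm IR}>0$, because $\theta_{\rm IR}$ tends to $\pi/4$.

**Theorem 2.** *Let $\delta\ge2$. If $\nu\le1/2$, normal modes exist for every $q>0$. If $\nu>1/2$, there are none for sufficiently small $q$.*

*Proof.* Since $\delta\geq2$, equation (3) gives, for all $z>0$,

$$v-1\le c\,\Phi,\qquad \Phi+\frac{\Phi^2}{v-1}\le\frac{c}{(1+z)^2}. \tag{17}$$

Suppose $\nu\le1/2$, and take $\omega=k>0$ small. Then $C=(q\Phi-k(v-1))/v>0$ and $B\geq k$. The function $y=w^2\tan\theta_{\rm UV}$ starts at zero and obeys

$$y'=w^2C+Bw^{-2}y^2 .$$

Because $w\sim z^\nu$, the integral $\int^\infty w^{-2}$ diverges, so $y$ blows up at finite $z$. Thus $\theta_{\rm UV}$ crosses $\pi/2$. By continuity it also does so for $\omega$ slightly below $k$, and it cannot return because $B>0$. Since $\theta_{\rm IR}(\infty)<\pi/2$, we have $\Xi>0$ at this point. By (16), $\Xi$ must vanish somewhere in the connected region $k>|\omega|$.

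Now suppose $\nu>1/2$ and that a normal mode exists. Put $B_\pm=W\pm|k|$, and note that $B_+>0$. For $k>0$, let $y=f$ and $Dy=f'-Mf$. For $k<0$, let $y=g$ and $Dy=g'+Mg$. Integrating $(fg)'=Bg^2-Cf^2$ gives, in both cases,

$$\int\frac{(Dy)^2}{B_+}=\int B_-y^2 .$$

We have $B_+\le2|k|+q\Phi_{\rm UV}$ and $B_-\le\max\{0,\,q\Phi-|k|(v-1)\}$. Maximizing over $|k|$ gives

$$(\sup B_+)\,B_-\le\frac{q^2\Phi^2}{2(v-1)}+q^2\Phi_{\rm UV}\Phi .$$

By (17), with $c$ independent of $\omega$, $k$ and $q$,

$$\int(Dy)^2\le c\,q^2\int\frac{y^2}{(1+z)^2}. \tag{18}$$

For a lower bound, define

$$T_1=\frac{w^{-2}}{\int_z^\infty w^{-2}},\qquad T_2=\frac{w^2}{\int_0^zw^2}.$$

The first exists because $\nu>1/2$. They obey $T_1'=T_1^2-2MT_1$ and $T_2'=2MT_2-T_2^2$, and both are bounded below by a positive multiple of $1/(1+z)$.

Expand $\int(Df+T_1f/2)^2\ge0$ or $\int(Dg-T_2g/2)^2\ge0$, and integrate by parts. The boundary term at $z=0$ has the favorable sign for $f$ and vanishes for $g$. We obtain the Hardy inequality $\int(Dy)^2\ge\frac14\int T_i^2y^2$. Since $y\not\equiv0$, this contradicts (18) for small $q$. ∎

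For $\delta>2$ there are finitely many modes at each momentum. However, they need not lie in any compact wedge.

**Theorem 3.** *Let $\delta>2$ and $\tilde Q=Q\sqrt{2(\delta-1)/\delta}$. Suppose that, for an integer $N\ge1$,*

$$\tilde Q>\big|\nu-\tfrac12\big|+\big(N-\tfrac12\big)(\delta-2).$$

*Then there are at least $N$ normal modes at every sufficiently large $k>0$.*

*Proof.* Set $\omega=k$ and

$$X=\sqrt{\frac{\delta}{2(\delta-1)}}\;k\,\ell^{\delta-1}z^{2-\delta}.$$

On any compact interval of positive $X$, we have $z\to\infty$ as $k\to\infty$. By (3), $zM\to\nu$, $B/2k\to1$ and $-2kz^2C\to X^2-2\tilde QX$, uniformly on that interval. In the variables (11), the system converges to

$$\big[-(z\partial_z)^2+X^2-2\tilde QX\big]F=-(\nu-\tfrac12)^2F. \tag{19}$$

The operator on the left is a Morse Hamiltonian in $\log z$. Its eigenvalues are $-[\tilde Q-(j+\frac12)(\delta-2)]^2$, for those integers $j\ge0$ that make the bracket positive [17].

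By hypothesis, $N$ of these eigenvalues lie below $-(\nu-\frac12)^2$. The same is true with Dirichlet conditions on a large compact interval. The solution of (19) that vanishes at the left end of this interval then has at least $N$ further simple zeros inside it. These zeros persist in (6) for large $k$.

Since $B>0$, the angle $\theta$ crosses $\pi/2$ modulo $\pi$ only upward. The solution just constructed therefore gains an angle $N\pi$, and $\theta_{\rm UV}>-\pi/2$ everywhere. By the ordering of solutions, $\theta_{\rm UV}$ eventually exceeds $(N-\frac12)\pi$. As in Theorem 2, $\Xi>(N-1)\pi$ for $\omega$ slightly below $k$. Together with (16), this gives modes with $n=0,\dots,N-1$. ∎

## 6 Probe fermions and maximal supergravity

We first revisit the three examples of [4], all in the M-theory wall.

- For $m=0$ and $qL_{\rm UV}=10$, we have $Q=5\sqrt3$. Both spinor pairs have infinite towers, for $\big||k|\ell-5\sqrt3\big|<\sqrt{299}/2$.
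- For $mL_{\rm IR}=1$ and $qL_{\rm UV}=3/2$, a single gapped band was reported. Here $Q=3\sqrt3/4$, and one pair has an infinite tower for $|k\ell-3\sqrt3/4|<\sqrt{23}/4$. The limiting ratio $e^{-2\pi/\gamma}$ is at most about $5\times10^{-3}$.
- For $m=0$ and $qL_{\rm UV}=1/8$, no modes were reported. There is no tower, but Theorem 2 shows that a band exists.

We now turn to maximal supergravity. The spin-1/2 fields that decouple from the gravitini form the $\mathbf{20}$ of $SU(4)$ and its conjugate. By equation (34) of [8], each member of the $\mathbf{20}$ obeys

$$\Big(i\,\gamma^\mu\nabla_\mu-\frac{4+3\xi^2}{4-3\xi^2}\,\gamma^\mu\mathcal A_\mu+\frac i4\,\gamma^{\mu\nu}\mathcal F_{\mu\nu}-\frac{3\xi^2}{4-3\xi^2}\Big)\psi=0,$$

in units where $L_{\rm UV}=1/2$. We have written the slashes of [8] as full contractions. The dictionary to our notation is $A_\mu=2\mathcal A_\mu$, $\tanh(\eta/2)=\sqrt3\,\xi/2$ and $\Gamma^\mu=i\gamma^\mu$. Up to charge conjugation, this is (5) with

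$$m=\frac{\sinh^2(\eta/2)}{2L_{\rm UV}},\qquad q=\frac{\cosh\eta}{4L_{\rm UV}},\qquad p=\frac14 .$$

Setting $\cosh\eta=3$ gives

$$\nu=\frac{\sqrt3}4,\qquad Q=\frac{3\sqrt3}8,\qquad\Pi=\frac12 .$$

**Corollary.** *In the M-theory wall, every fermion in the $\mathbf{20}$ has infinitely many bands of normal modes. They form two towers obeying (9), one for each $\sigma$, with*

$$\gamma^2=\frac{15-8\sqrt3\,\sigma}{64}-\Big(\omega_0\ell-\frac{3\sqrt3-4\sigma}{8}\Big)^2 .$$

This follows by substitution in (8). Both towers exist because $15>8\sqrt3$. Their approximate parameters are:

| $\sigma$ | window of $\lvert k\rvert\ell$ | largest $\gamma$ | largest ratio $e^{-2\pi/\gamma}$ |
|---|---|---|---|
| $-1$ | $0.478$ to $1.821$ | $0.671$ | $9\times10^{-5}$ |
| $+1$ | $0.016$ to $0.283$ | $0.134$ | $4\times10^{-21}$ |

With ratios this small, it is plausible that a numerical scan would miss the bands.

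The existence of a tower does not depend on the sign conventions or on the normalization of the Pauli term. If both windows (10) were empty, we would have

$$2|Q|\le|Q-\Pi|+|Q+\Pi|\le|\nu-\tfrac12|+|\nu+\tfrac12|=\max\{1,2|\nu|\}.$$

This is false for $|Q|=3\sqrt3/8$ and $|\nu|=\sqrt3/4$, whatever the value of $\Pi$.

## 7 Discussion

Whether a fermion has finitely or infinitely many normal modes at a given momentum is decided by infrared data alone. An infinite tower requires $\delta=2$ and a momentum in the window (10). The interior of the wall and the ultraviolet boundary condition enter the leading behavior (9) only through $\kappa_*$.

The value $\delta=2$ would be a tuning in a phenomenological model, but both walls of [3] have it. In the type IIB wall the infrared current has dimension five, which in $AdS_5$ again means $\Phi\propto z^{-2}$. The relation $h_r=e^{-2A}\Phi\Phi_r$ and the system (6) are unchanged there, so Theorems 1 and 2 apply as they stand. The walls studied in [7] have $\delta=\sqrt{247/28}-\frac12>2$. By Theorem 3, a sufficiently charged probe fermion in those walls has bands that extend to infinite momentum.

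Our results concern linear fermion fluctuations on a fixed classical background. We take the existence of the wall from [3] and the supergravity Dirac equation from [8]. We do not address back-reaction, or the known scalar instability of the infrared vacuum in maximal supergravity [18].

The Corollary does not contradict the finding of [8] that the $\mathbf{20}$ has no Fermi surface, since the high bands stay away from $\omega=0$. An analytic proof of that finding would need control of the interior of the wall. The fermions that mix with the gravitini also remain to be treated.
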